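\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand*{\A}{\mathcal{A}}
\newcommand*{\D}{\mathcal{D}}
\newcommand*{\E}{\mathcal{E}}
\newcommand*{\OG}{\mathcal{O}_G}
\newcommand*{\KG}{\mathcal{K}_G}
\newcommand*{\St}{\mathcal{S}}
\newcommand*{\HH}{\mathcal{H}}
\newcommand*{\SHom}{\mathfrak{Hom}_G}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hyp}{hyp}
\DeclareMathOperator{\elli}{ell}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Equivariant cohomology for non-proper actions]{Equivariant cohomology for non-proper actions of totally disconnected groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

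\begin{abstract}
We compute the bivariant equivariant periodic cyclic homology of simplicial complexes with an action of a totally disconnected group. Voigt identified this theory with the cohomology of Baum and Schneider for smooth actions on finite dimensional locally finite complexes, the first of which is proper. We determine it without these hypotheses. Its hyperbolic part, which the theory of Baum and Schneider does not see, is obtained by inverting an Euler class in certain sheaf theoretic $\Ext$-groups. The identification respects composition products. We also characterize the vanishing of the hyperbolic part, and we treat actions of discrete groups on manifolds in both variables.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a topological description of the equivariant periodic cyclic homology $HP^G_*(C^\infty_c(X),C^\infty_c(Y))$ of two spaces with actions of a totally disconnected group $G$. This theory, introduced in \cite{V1}, is the sum of an elliptic and a hyperbolic part. The two parts correspond to the elements of $G$ which do and do not lie in a compact subgroup. Our starting point is a theorem of Voigt \cite[Theorem 7.1]{V2} on finite dimensional locally finite simplicial complexes with open stabilizers. It identifies the elliptic part with $\bigoplus_j H^{*+2j}_G(X,Y)$, where $H^*_G$ is the bivariant cohomology of Baum and Schneider \cite{BS}, and it shows that the hyperbolic part is zero if $X$ is proper. This theorem underlies the Chern character constructed in \cite{V3}. It leaves the hyperbolic part undetermined for non-proper actions.

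To state our result, consider the extended Brylinski space $\bar X=\{(t,x)\in G\times X\mid tx=x\}$. Its cochains with compact support form a complex of equivariant sheaves on $G$ which are stable, in the sense that every $t\in G$ acts trivially on its own stalk. We form $\Ext$-groups in the category of stable sheaves. Over the elliptic elements this gives back $H^n_G(X,Y)$. Over the hyperbolic elements it gives groups $H^n_G(X,Y)_{\hyp}$ with an operator $e$ of degree two, the Euler class. Put
$$
\HH^*_G(X,Y)=\bigoplus_{j\in\mathbb Z}H^{*+2j}_G(X,Y)\;\oplus\;\varinjlim_j H^{*+2j}_G(X,Y)_{\hyp},
$$
where the limit is taken along $e$. We prove that there is an isomorphism
$$
HP^G_*(C^\infty_c(X),C^\infty_c(Y))\cong\HH^*_G(X,Y),
$$
compatible with composition products, for every totally disconnected group $G$ and all finite dimensional $G$-complexes $X$ and $Y$. For complexes of arbitrary dimension, with skeleta $X^n$ and $Y^m$, we obtain an exact sequence
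\begin{multline}\label{milnor}
0\to{\varprojlim_m}^1\varinjlim_n\HH^{*+1}_G(X^n,Y^m)\to HP^G_*(C^\infty_c(X),C^\infty_c(Y))\\
\to\varprojlim_m\varinjlim_n\HH^*_G(X^n,Y^m)\to0.
\end{multline}
No properness is assumed. The stabilizers need not be open either, since the simplices of a $G$-complex may vary in a totally disconnected space. Thus flag varieties of $p$-adic groups and actions on Cantor sets are included. For such actions even the elliptic part is not covered by \cite{V2}. Complexes which are not locally finite are allowed as well; in this case $X$ stands for the open subset where the complex is locally finite, which is all that the algebra sees.

As a consequence we find the exact range of Voigt's formula. For a finite dimensional complex $X$ the hyperbolic part vanishes for all $Y$ if and only if the Euler class of $X$ is nilpotent. It vanishes for all pairs of $G$-algebras if and only if the Euler class of a point is nilpotent. This is the case for all closed subgroups of reductive $p$-adic groups, but not for all discrete groups.

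For discrete groups the role of the Euler class is known from the cyclic homology of group rings and crossed products, by the work of Burghelea \cite{Bu} and Nistor \cite{Ni}. Actions on manifolds were studied by Brylinski and Nistor \cite{BN}, Crainic \cite{Cr} and Ponge \cite{Po}. In view of the dual Green--Julg theorem \cite{V1}, these results correspond to the case where $G$ is discrete and $Y$ is a point. Our algebraic argument adapts the relation between matrix factorizations and the operators of Eisenbud \cite{Ei}, see also \cite{BW}. The view of paramixed complexes as differential graded modules occurs in work of Shapiro \cite{Sh}.

The paper is arranged as follows. In section \ref{secstable} we discuss stable covariant modules and define the Euler class. Section \ref{secpara} contains the homological algebra of paracomplexes. In section \ref{secforms} we introduce $G$-complexes and their differential forms, and in section \ref{seccoh} we define $\HH^*_G$ for all locally compact $G$-spaces. Section \ref{secHKR} strengthens the equivariant Hochschild--Kostant--Rosenberg theorem of \cite{V2} by providing bounded homotopies. These replace the induction on the dimension used in \cite{V2} to deal with bornologies. The main theorem is proved in section \ref{secmain}, together with a version for manifolds. Section \ref{secvan} is devoted to the vanishing of the hyperbolic part.

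\section{Stable covariant modules}\label{secstable}

Let $G$ be a locally compact totally disconnected group. We follow the conventions of \cite{V1}, \cite{V2}. Bornological vector spaces are convex and complete, and $\otimes$ is the completed tensor product. A space is called fine if it has the fine bornology. For a locally compact totally disconnected space $Z$ we write $\D(Z)$ for the fine space of locally constant functions with compact support. The group $G$ acts on $\D(G)$ by left translation, whereas $\OG$ denotes $\D(G)$ with pointwise multiplication and the conjugation action.

A covariant module is a smooth representation of $G$ with a compatible nondegenerate $\OG$-module structure. Fine covariant modules are the same as equivariant sheaves on $G$, and $M_t$ denotes the stalk at $t$. Every covariant module $M$ has a natural automorphism $T$, which acts as $t^{-1}$ on $M_t$. We put
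$$
w=\id-T.
$$
The set $G_{\elli}$ of elements contained in compact subgroups is closed \cite{W2}. It is also open, because a compact subgroup normalizes a compact open subgroup and therefore lies in one. Its complement is denoted by $G_{\hyp}$. Accordingly every covariant module splits as $M=M_{\elli}\oplus M_{\hyp}$. We abbreviate $(\OG)_{\hyp}$ to $\mathcal O_{\hyp}$.

We call a covariant module projective if it has the lifting property for covariant surjections with a bounded linear section. The modules $\OG\otimes\D(G)\otimes V$, where $V$ is a smooth representation, are projective \cite{V1}. Every fine covariant module is a quotient of a fine module of this form.

\begin{definition}
A covariant module is stable if $w=0$ on it. We write $\St=\St_{\elli}\times\St_{\hyp}$ for the abelian category of fine stable covariant modules.
\end{definition}

The functor $M\mapsto M_T=M/wM$ is left adjoint to the inclusion of $\St$ into all fine covariant modules. Hence it maps projective modules to projective objects of $\St$. On elliptic modules, averaging over the powers of $T$ is a natural projection onto $\ker w$, see \cite[section 2]{V2}. Therefore $\St_{\elli}$ is a direct factor of the category of fine covariant modules. In particular its projective objects and its $\Ext$-groups are those of the larger category. Hyperbolic modules behave in the opposite way, as observed in \cite[section 2]{V3}.

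\begin{lemma}\label{winj}
Let $M$ be a fine hyperbolic covariant module. Then $w$ is injective on $F(M)=M\otimes\D(G)$. If $M$ is projective then $w$ is injective on $M$.
\end{lemma}
\begin{proof}
An element of $F(M)_t$ is a function $G\to M_t$ with compact support $C$. If it is nonzero and fixed by $t$ then $tC=C$. All powers of $t$ then lie in $CC^{-1}$, so $t$ is elliptic. This proves the first claim. The Haar integral gives a covariant surjection $F(M)\to M$, which splits if $M$ is projective.
\end{proof}

Let $M\in\St_{\hyp}$ and let $J(M)$ be the kernel of $F(M)\to M$. The snake lemma for $w$ yields a natural exact sequence
\begin{equation}\label{euler}
0\to M\to J(M)_T\to F(M)_T\to M\to0
\end{equation}
in $\St_{\hyp}$. The first map sends $m$ to $w\tilde m$, where $\tilde m\in F(M)$ is a lift of $m$.

\begin{definition}
The Euler class $e_M\in\Ext^2_\St(M,M)$ of a complex $M$ in $\St_{\hyp}$ is the class of \eqref{euler}. For $M=\mathcal O_{\hyp}$ we denote it by $e_G$.
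\end{definition}

Here $\Ext_\St$ denotes morphisms in the derived category of $\St$. The sequence \eqref{euler} is the tensor product over $\OG$ of $M$ with the sequence for $\mathcal O_{\hyp}$. Hence $e_Nx=xe_M$ for all $x\in\Ext^n_\St(M,N)$. For complexes $M,N$ in $\St$ we put
\begin{equation}\label{perext}
\HH^*(M,N)=\bigoplus_j\Ext^{*+2j}_\St(M_{\elli},N_{\elli})\oplus\varinjlim_j\Ext^{*+2j}_\St(M_{\hyp},N_{\hyp}),
\end{equation}
where the limit is taken along the Euler class. These $\mathbb Z_2$-graded groups inherit the Yoneda product. The sign convention for the class of \eqref{euler} does not matter, as one sees by multiplying $\Ext^n$ with $i^n$. We fix it in the proof of proposition \ref{resolution}.

\section{Paracomplexes and periodic cyclic homology}\label{secpara}

In this section we express the groups \eqref{perext} in terms of paracomplexes.

A formal product is a countable family $C=(C_i)$ of covariant modules, each of which is declared even or odd. We identify it with the projective system of its finite partial sums. Morphisms in the pro-category are then given by
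\begin{equation}\label{hom}
\SHom(C,D)=\prod_j\bigoplus_i\SHom(C_i,D_j).
\end{equation}
By a paracomplex we mean a formal product with an odd endomorphism $\partial$ such that $\partial^2=w$. For two paracomplexes the graded commutator with $\partial$ turns \eqref{hom} into a complex. We denote its homology by $[C,D]_*$.

A paramixed complex is a family $(M^n)_{n\in\mathbb Z}$ of covariant modules with covariant maps $b$ and $B$ of degrees $-1$ and $1$ such that $b^2=B^2=0$ and $bB+Bb=w$. We regard it as a paracomplex with $\partial=B+b$. A cochain complex of stable modules is a paramixed complex with $b=0$ and $B=d$.

If $M^n=0$ for $n<0$, the paracomplex $M$ is isomorphic to the Hodge tower $\theta M$ of \cite{V2}, because $\theta^nM$ lies between $\bigoplus_{j\le n}M^j$ and $\bigoplus_{j<n}M^j$. The definition of equivariant periodic cyclic homology therefore reads
$$
HP^G_*(A,A')=[Q(A),Q(A')]_*,\qquad Q(A)=\Omega_G(A\otimes\KG).
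$$
Here $\KG=\D(G\times G)$ is the $G$-algebra of smooth kernels. The paramixed complex $\Omega_G(A)$ is given by $\Omega^0_G(A)=\OG\otimes A$ and $\Omega^n_G(A)=\OG\otimes A^+\otimes A^{\otimes n}$ for $n>0$. Its operators $b$ and $B$ are the usual ones, except that over $t\in G$ an entry which is moved from the end to the front is acted upon by $t^{-1}$.

\begin{definition}
A paracomplex is projective if all its factors are projective. A chain map $C\to D$ is a weak equivalence if $[Q,C]_*\to[Q,D]_*$ is bijective for all projective paracomplexes $Q$. The derived category of paracomplexes is the localization of the homotopy category at the weak equivalences.
\end{definition}

The paracomplexes $Q(A)$ are projective. By the Yoneda lemma, a weak equivalence between projective paracomplexes is a homotopy equivalence. If $Q$ is projective then $[Q,C]_*$ is also the group of morphisms in the derived category.

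A homotopy equivalence of complexes of bornological vector spaces will be called a linear equivalence. For example, a quasiisomorphism of fine complexes is a linear equivalence.

\begin{lemma}\label{weak}
A map $M\to N$ of paramixed complexes is a weak equivalence in each of the following cases.
\begin{enumerate}
\item[a)] $M$ and $N$ are bounded below and the map is a linear equivalence for $b$.
\item[b)] $M$ and $N$ are bounded above and the map is a linear equivalence for $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Reversing the grading exchanges $b$ and $B$, so we only consider a). Passing to the mapping cone, we have to show $[Q,N]_*=0$ if $Q$ is projective and $N$ is bounded below and linearly contractible for $b$. The kernel $Z^r\subset N^r$ of $b$ has a linear complement, and $b:N^r/Z^r\to Z^{r-1}$ is an isomorphism. The quotients
$$
N(r)=\bigoplus_{n<r}N^n\oplus N^r/Z^r
$$
form a tower of paracomplexes which is isomorphic to $N$ in the pro-category. The map $N(r)\to N(r-1)$ is a linearly split surjection. Its kernel $Z^{r-1}\oplus N^r/Z^r$ is contracted by the inverse of $b$. Thus $\SHom(Q,N)$ is the limit of a tower of surjections which starts at zero and has acyclic kernels. Such a limit is acyclic.
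\end{proof}

\begin{prop}\label{resolution}
For every bounded complex $M$ in $\St$ there are a projective paracomplex $P(M)$ and a weak equivalence $p:P(M)\to M$. There are isomorphisms
$$
\lambda:\HH^*(M,N)\to[P(M),P(N)]_*
$$
which respect composition. If $g:M\to N$ is a chain map then $p\lambda(g)$ is homotopic to $gp$.
\end{prop}
\begin{proof}
The elliptic and hyperbolic parts can be treated separately. In the elliptic case let $P(M)$ be a projective resolution in $\St_{\elli}$ which is bounded above, with $b=0$. Then $p$ is a weak equivalence by lemma \ref{weak} b). An element of $\Ext^n_\St(M,N)$ is a homotopy class of chain maps $P(M)\to P(N)$ of degree $n$, and this defines $\lambda$. Since $N$ is bounded, $\SHom(P(M),N)$ is the direct sum of all components of the usual $\Hom$-complex. Hence $\lambda$ is bijective.

Now let $M$ and $N$ be hyperbolic. Define a paramixed complex $L$ by
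$$
L^n=F(M^n)\oplus J(M^{n+1}),\qquad B(x,y)=(dx+y,-dy),\qquad b(x,y)=(0,wx).
$$
The natural map $L\to M$ commutes with $b$ and is a quasiisomorphism for $B$. We construct a map $\rho:P\to L$ with the same two properties, where $P^n=V^n\oplus bV^{n+1}$. Here the $V^n$ are projective fine hyperbolic modules which vanish for large $n$, and $bV^n$ is a copy of $V^n$. Suppose that the generators of degree greater than $n$ have been chosen. Choose $V^n$ together with a surjection $v\mapsto(x_v,l_v)$ onto the module of all pairs $(x,l)\in P^{n+1}\oplus L^n$ with $Bx=0$ and $\rho x=Bl$. Put
$$
Bv=x_v,\qquad B(bv)=wv-bx_v,\qquad\rho(v)=l_v,\qquad\rho(bv)=bl_v.
$$
This preserves the relations of a paramixed complex. It kills the cohomology of the cone of $\rho$ in degree $n$ and does not change it in higher degrees. Descending induction yields $P=P(M)$. The composition $p:P\to L\to M$ is a weak equivalence by lemma \ref{weak} b).

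Write $Bv=Dv+bEv$ with maps $D,E:V\to V$ of degrees one and two. Then $B(bv)=wv-bDv$, and $B^2=0$ gives
$$
D^2=-wE,\qquad DE=ED.
$$
Consider the complex $\bar P=P/(bP+wP)=(V_T,D)$. By lemma \ref{winj} the kernel of $P\to\bar P$ is $bV\oplus B(bV)$, and $B$ is injective on $bV$. So this kernel is acyclic, and $\bar P\to M$ is a projective resolution in $\St$.

We claim that $E:\bar P\to\bar P[2]$ represents the Euler class up to a universal sign. Indeed, it represents the connecting morphism of the extension $bP_T\to P_T\to\bar P$ of $B$-complexes, where $bP_T\cong\bar P[1]$. This extension is mapped by $\rho$ to $bL_T\to L_T\to L_T/bL_T$. By \eqref{euler} we have $bL_T\cong M[1]$, the quotient is quasiisomorphic to $M$, and the connecting morphism is the class of \eqref{euler}. On the outer terms $\rho$ induces $p[1]$ and $p$, which proves the claim. We choose the sign convention so that $-E$ represents $e_M$.

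Put $H=\bigoplus_n\Hom^n(\bar P,N)$, so that the homology of $H$ is $\bigoplus_n\Ext^n_\St(M,N)$. Since $N$ is bounded and stable, restriction to $bV$ gives an exact sequence
$$
0\to H\to\SHom(P,N)\to H[1]\to0.
$$
The formula $(B+b)v=Dv+b(v+Ev)$ shows that the boundary map is $\id-e$ up to sign. This map is injective on $\bigoplus_n\Ext^n_\St(M,N)$, and its cokernel is the direct limit along $e$. Hence the inclusion of $H$ induces an isomorphism
\begin{equation}\label{coker}
\HH^*(M,N)\cong[P,N]_*\cong[P(M),P(N)]_*.
\end{equation}

It remains to consider products. For a fine paramixed complex $N'$ let $\Hom_b(P,N')$ be the $\mathbb Z$-graded complex of homogeneous covariant maps whose graded commutator with $b$ is zero, with the differential induced by $B$. Such a map is given by its arbitrary values on $V$. Thus $\Hom_b(P,N')$ is the limit of a tower of surjections with kernels $\SHom(V^n,N')$, and it preserves $B$-quasiisomorphisms in $N'$. Moreover $\Hom_b(P,N)=\Hom(\bar P,N)$. It follows that in the diagram
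$$
\Hom(\bar P(M),\bar P(N))\leftarrow\Hom_b(P(M),P(N))\to\SHom(P(M),P(N))
$$
the left map is a quasiisomorphism. Both maps respect composition. The resulting map $\Ext^n_\St(M,N)\to[P(M),P(N)]_n$ induces \eqref{coker}, as one sees by composing with $P(N)\to N$. The last assertion is clear from the definition of \eqref{coker}.
\end{proof}

\section{Differential forms on $G$-complexes}\label{secforms}

In this section we extend the regular smooth forms of \cite[section 4]{V2} to complexes whose simplices vary in a totally disconnected space.

Let $K$ be a simplicial complex, viewed as the disjoint union of its sets $K_k$ of $k$-simplices. Suppose that each $k$-simplex is identified with $\Delta^k$ by an enumeration of its vertices. We do not ask the enumerations to be compatible with faces. For a face $F$ of $\Delta^k$ let $\sigma_F$ be the corresponding face of $\sigma\in K_k$. Suppose further that each $K_k$ has a locally compact totally disconnected Hausdorff topology, that the maps $\sigma\mapsto\sigma_F$ are continuous, and that the enumeration of the vertices of $F$ given by $\sigma_F$ is locally constant in $\sigma$. A star is a compact open subset of $K$ which is closed under passing to larger simplices.

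\begin{definition}
A complex $X$ consists of $K$ as above and a subset $S\subset K$ which is a union of stars. It is a $G$-complex if $K$ is metrizable and carries a continuous simplicial action of $G$ which preserves $S$ and the enumerations.
\end{definition}

We put $S_k=S\cap K_k$. The skeleton $X^n$ is obtained by discarding all simplices of dimension greater than $n$. If $C$ is a compact open subset of a star then the simplices with a face in $C$ form a star. Hence any open subset of $S$ which is closed under passing to larger simplices again defines a complex.

Every $G$-simplicial complex in the sense of \cite{V2} gives a $G$-complex. We take the discrete topology, enumerate the vertices of one simplex in each orbit, and let $S$ consist of the simplices contained in only finitely many others. Then $S=K$ exactly if $K$ is locally finite. The $G$-complexes of dimension zero are the metrizable locally compact totally disconnected $G$-spaces.

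The underlying space of a complex, again denoted by $X$, is the union of the interiors of the simplices in $S$. Its preimage $\tilde X$ in $\coprod_kK_k\times\Delta^k$ is open, and we give $X$ the quotient topology for $\pi:\tilde X\to X$. The identifications along faces form a closed equivalence relation. The saturation of a compact subset of $\tilde X$ is compact, because the faces which it meets lie in a single star. Hence $\pi$ is proper and $X$ is locally compact Hausdorff. If $K$ is metrizable then so is $X$.

A smooth form on $\Delta^k$ is regular if there is $\epsilon>0$ such that, for every $i$, it agrees on $\{x_i<\epsilon\}$ with the pullback of a form on the $i$-th face under the orthogonal projection. Equivalently, near every point $x$ it is pulled back orthogonally from the face containing $x$ in its interior. Let $\A(\Delta^k)$ be the space of regular forms. A subset is small if it is $C^\infty$-bounded and admits a common $\epsilon$. A regular form which restricts to zero on a face vanishes on a neighborhood of that face depending only on $\epsilon$. In particular the kernel of the restriction to $\partial\Delta^k$ is the space $\E_k$ of forms with compact support in the interior of $\Delta^k$. We define
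$$
\A_c(X)\subset\bigoplus_k\D(S_k)\otimes\A(\Delta^k)
$$
as the closed subspace of families $(\omega_\sigma)$ compatible with restriction to faces, where $\omega_\sigma=0$ for $\sigma\notin S$. We put $C^\infty_c(X)=\A^0_c(X)$. For a $G$-complex this is a $G$-algebra. For a $G$-simplicial complex, locally finite or not, it is the $G$-algebra defined in \cite{V2}.

For an open set $U\subset X$ let $\A_X(U)$ consist of the compatible families of forms on $\pi^{-1}(U)$ which, near every point $(\sigma,x)$, do not depend on $\sigma$ and satisfy the local regularity condition. This is a sheaf, and $\Gamma_c(X,\A_X)=\A_c(X)$. The elements of a small subset of $\A_c(X)$ are supported in a common compact subset of $X$.

\begin{prop}\label{soft}
The complex $\A_X$ is a $c$-soft resolution of the constant sheaf $\mathbb C_X$.
\end{prop}
\begin{proof}
Let $x$ be an interior point of $\sigma\in S_k$. Since $\pi$ is proper, a germ at $x$ is a germ along $\pi^{-1}(x)$. Near every point of this set a regular form is the orthogonal pullback of its germ on $\sigma$, and every germ on $\sigma$ can be pulled back in this way. So the restriction of $\A_X$ to $X^k\setminus X^{k-1}$ is the inverse image of the de Rham complex of the interior of $\Delta^k$. This restriction is a $c$-soft resolution of the constant sheaf. A compact set meets only finitely many of the sets $X^k\setminus X^{k-1}$, and $c$-softness is preserved under extension by zero and under extensions of sheaves. The claim follows.
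\end{proof}

\begin{lemma}
The restriction map $\A(\Delta^k)\to\A(\partial\Delta^k)$ has a bounded linear section $s_k$.
\end{lemma}
\begin{proof}
Let $F$ be a proper face and let $\pi_F:\Delta^k\to F$ be the orthogonal projection. Choose a locally finite partition of unity $(\psi_i)$ with compact supports on the interior of $F$. By proposition \ref{soft} there are regular functions $\phi_i$ on $\Delta^k$ which equal $1$ on the support of $\psi_i$ and vanish near all faces not containing $F$. For a form $\eta$ with compact support in the interior of $F$ put $e_F(\eta)=\sum_i\phi_i\pi_F^*(\psi_i\eta)$. This form is regular, restricts to $\eta$ on $F$, and vanishes on the faces not containing $F$. The map $e_F$ is bounded. Given a form on $\partial\Delta^k$, run through the faces $F$ in order of increasing dimension, and each time subtract $e_F$ of the current restriction to $F$. The sum of the subtracted forms is the required extension.
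\end{proof}

It follows that $\Theta(\omega)_\sigma=\omega_\sigma-s_k(\omega_\sigma|_{\partial\sigma})$ defines a bornological isomorphism
\begin{equation}\label{theta}
\Theta:\A_c(X)\to\bigoplus_k\D(S_k)\otimes\E_k.
\end{equation}
Its inverse is obtained by recursion on the dimension. Both $\Theta$ and its inverse preserve the property of being supported in a given star.

Let $C_c(X)$ be the simplicial cochain complex, given by $C^k_c(X)=\D(S_k)$. Integration over simplices is a chain map $\A_c(X)\to C_c(X)$. If $X$ is a $G$-complex then the pairs $(t,\sigma)\in G\times K$ with $t\sigma=\sigma$ are the simplices of a complex $\bar X$, with $\bar S$ given by $\sigma\in S$. Its underlying space is the extended Brylinski space of $X$. The action $s(t,\sigma)=(sts^{-1},s\sigma)$ makes $\A_c(\bar X)$ and $C_c(\bar X)$ into complexes of stable covariant modules.

\begin{prop}\label{derham}
For every $G$-complex $X$ the integration map $\A_c(\bar X)\to C_c(\bar X)$ is a covariant homotopy equivalence.
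\end{prop}
\begin{proof}
The isomorphism $\Theta$ for $\bar X$ is covariant. It identifies the mapping cone with $\bigoplus_k\D(\bar S_k)\otimes N_k$, where $N_k$ is the cone of the integral $\E_k\to\mathbb C[-k]$. The differential $d$ is the sum of the differentials of the $N_k$ and a term which strictly increases $k$. The Poincar\'e lemma with compact supports provides bounded contractions of the $N_k$. Let $h$ be their sum. Then $dh+hd=\id+\nu$, where $\nu$ strictly increases $k$ and preserves supports in stars. A star has finite dimension, so $\nu$ is nilpotent on every small set. Hence $h(\id+\nu)^{-1}$ is a bounded covariant contraction.
\end{proof}

\section{Periodic bivariant cohomology}\label{seccoh}

In this section we extend the construction of Baum and Schneider to the hyperbolic elements.

Let $X$ be any locally compact $G$-space. We call an equivariant sheaf on $\bar X$ stable if $t$ acts trivially on the stalk at $(t,x)$, for all $(t,x)\in\bar X$. Taking sections with compact support is a functor $\Gamma_c$ from stable sheaves to $\St$.

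\begin{lemma}\label{embed}
Every equivariant sheaf $\mathcal F$ on $\bar X$ embeds into a $c$-soft equivariant sheaf. The latter can be taken stable if $\mathcal F$ is stable.
\end{lemma}
\begin{proof}
Let $\mathcal C$ be the sheaf of germs of continuous functions on $\bar X$ which are invariant under some compact open subgroup. This is an equivariant sheaf of rings. It is stable: if $f$ is invariant under $H$ and $y\in\bar X$ lies over $s$ with $t\in Hs$, then $f(ty)=f(sy)=f(y)$. By averaging over small subgroups we find sections of $\mathcal C$ which equal $1$ near a given compact set and are supported in a given neighborhood of it. Hence all $\mathcal C$-modules are $c$-soft, and we may use $\mathcal F\to\mathcal F\otimes\mathcal C$.
\end{proof}

By standard homological algebra \cite[section 1.8]{KS}, the functor $\Gamma_c$ on stable sheaves has a right derived functor, which can be computed from any $c$-soft stable resolution. We write $R\Gamma_c(\bar X)$ for its value on the constant sheaf.

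\begin{definition}
For locally compact $G$-spaces $X$ and $Y$ we put
\begin{align*}
H^n_G(X,Y)_{\hyp}&=\Ext^n_\St(R\Gamma_c(\bar X)_{\hyp},R\Gamma_c(\bar Y)_{\hyp}),\\
\HH^*_G(X,Y)&=\HH^*(R\Gamma_c(\bar X),R\Gamma_c(\bar Y)).
\end{align*}
The Euler class of $R\Gamma_c(\bar X)_{\hyp}$ is denoted by $e_X$.
\end{definition}

Baum and Schneider define $H^n_G(X,Y)$ from injective equivariant resolutions on the elliptic parts of $\bar X$ and $\bar Y$, taking $\Ext$ in the category of fine covariant modules, see \cite[section 5]{V2}. Injective equivariant sheaves are $c$-soft by lemma \ref{embed}, and $\St_{\elli}$ is a direct factor of that category. Therefore
$$
H^n_G(X,Y)=\Ext^n_\St(R\Gamma_c(\bar X)_{\elli},R\Gamma_c(\bar Y)_{\elli}),
$$
and our definition of $\HH^*_G$ agrees with the one in the introduction.

Let $X$ be a $G$-complex and let $M_X$ denote $\A_c(\bar X)$ with the fine bornology. The sheaves $\A^n_{\bar X}$ are stable. By propositions \ref{soft} and \ref{derham}, both $M_X$ and $C_c(\bar X)$ represent $R\Gamma_c(\bar X)$.

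For a discrete group the definition becomes more concrete. Let $G_t$ be the centralizer of $t$ and put $N_t=G_t/\langle t\rangle$. Then $\St$ is the product of the categories of $\mathbb CN_t$-modules over all conjugacy classes, so that
$$
H^n_G(X,Y)_{\hyp}=\prod_{[t]\text{ of infinite order}}\Ext^n_{\mathbb CN_t}(R\Gamma_c(X^t),R\Gamma_c(Y^t)).
$$
If $I$ is the augmentation ideal of $\mathbb CG_t$, the stalk at $t$ of \eqref{euler} for $\mathcal O_{\hyp}$ is equivalent to $0\to\mathbb C\to I/(1-t)I\to\mathbb CN_t\to\mathbb C\to0$. Up to sign, this is the usual class in $H^2(N_t,\mathbb C)$ of the central extension $\mathbb Z\to G_t\to N_t$.

\section{A bounded Hochschild--Kostant--Rosenberg theorem}\label{secHKR}

In this section we determine the Hochschild complex of a $G$-complex $X$ up to linear equivalence. We abbreviate $Q(X)=Q(C^\infty_c(X))$.

For $k\in\KG$ put $\tr_t(k)=\int k(r,tr)\,dr$. Following \cite{V2} we define a covariant map $q:Q(X)\to\A_c(\bar X)$ by
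$$
q(f\otimes x_0dx_1\cdots dx_n)_{(t,\sigma)}=\frac1{n!}\,f(t)\tr_t(k_0\cdots k_n)\,(a_0da_1\wedge\cdots\wedge da_n)_\sigma.
$$
Here $x_i=a_i\otimes k_i$, and $a_0$ and $k_0$ are omitted if $x_0$ is the adjoined unit. We have $\tr_t(kl)=\tr_t((t^{-1}l)k)$ and $\tr_t(t^{-1}k)=\tr_t(k)$, and $(t^{-1}a)_\sigma=a_\sigma$ if $t\sigma=\sigma$. Hence the classical computation gives $qb=0$ and $qB=dq$.

\begin{theorem}\label{HKR}
For every $G$-complex $X$ the map $q:Q(X)\to\A_c(\bar X)$ is a linear equivalence with respect to $b$.
\end{theorem}

The proof needs some preparation. A degreewise split extension of complexes with contractible quotient splits. This gives the following principle.
\begin{enumerate}
\item[$(*)$] Suppose that a complex has a filtration $0=C(0)\subset C(1)\subset\cdots$ and is degreewise the direct sum of the layers $C(r)/C(r-1)$. If the layers are linearly contractible, so is the complex.
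\end{enumerate}

We call an algebra $A$ quasi-unital if the multiplication $A\otimes A\to A$ has a bounded left $A$-linear section and a bounded right $A$-linear section. These sections are automatically linear over any algebra $A'$ containing $A$ as an ideal. Hence $A$ is projective as a left and as a right $A'$-module, and $A\otimes_{A'}A=A$. An $A$-bimodule $N$ is called nondegenerate if $A\otimes_AN\otimes_AA=N$.

The algebra $C^\infty_c(X)$ of a $G$-complex or a manifold is quasi-unital. Indeed, by paracompactness and $c$-softness there are a locally finite partition of unity $(\psi_i)$ and functions $\phi_i$ in this algebra with $\phi_i\psi_i=\psi_i$. We may use $a\mapsto\sum\phi_i\otimes\psi_ia$ and its mirror image. For $\KG=\D(G)\otimes\D(G)$ we use $f\otimes g\mapsto(f\otimes h)\otimes(h\otimes g)$, where $\int h^2=1$. Tensor products of quasi-unital algebras are quasi-unital.

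Let $C(A,N)$ be the Hochschild complex with terms $N\otimes A^{\otimes n}$. The next lemma is a form of Wodzicki's excision theorem \cite{Wo}, compare \cite{Me}.

\begin{lemma}\label{excision}
Let $I$ be a quasi-unital ideal in $A$ and let $N$ be an $A$-bimodule.
\begin{enumerate}
\item[a)] If $N$ is nondegenerate over $I$ then $C(I,N)\to C(A,N)$ is a linear equivalence.
\item[b)] If $I\to A\to A/I$ is linearly split and $IN=NI=0$ then $C(A,N)\to C(A/I,N)$ is a linear equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal B(L,A,L')$ be the bar complex with terms $L\otimes A^{\otimes n}\otimes L'$. If $L$ is a projective right $A$-module, it is a linearly split resolution of $L\otimes_AL'$.

a) Both $\mathcal B(I,I,I)$ and $\mathcal B(I,A,I)$ are linearly split resolutions of $I$ by projective $I$-bimodules. So the map between them is a homotopy equivalence of complexes of bimodules. Tensoring with $N$ over $I$ on both sides gives the claim.

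b) Put $R=A/I$. The complex $\mathcal B(I,A,R^+)$ is linearly contractible since $I\otimes_AR^+=0$. It is the kernel of the degreewise split surjection $\mathcal B(A^+,A,R^+)\to\mathcal B(R^+,A,R^+)$. Hence the last complex is a linearly split resolution of $R^+$ by free $R$-bimodules. The same holds for $\mathcal B(R^+,R,R^+)$, and we conclude as before.
\end{proof}

\begin{lemma}\label{semisimple}
Let $D$ and $E$ be quasi-unital algebras with nondegenerate bimodules $L$ and $N$. Assume that $D$ and $L$ are fine and that $D$ is a directed union of finite dimensional semisimple algebras. Then multiplication of the components in $L$ and $D$ is a linear equivalence
$$
C(D\otimes E,L\otimes N)\to L/[D,L]\otimes C(E,N).
$$
\end{lemma}
\begin{proof}
By lemma \ref{excision} a) we may replace $D$ and $E$ by $D^+$ and $E^+$. The homotopies in the Eilenberg--Zilber theorem are given by universal formulas and are therefore bounded. So it suffices to show that $C(D^+,L)\to L/[D,L]$ is a linear equivalence. Hochschild homology commutes with directed unions, and it vanishes in positive degrees for finite dimensional semisimple algebras. Thus this map is a quasiisomorphism of fine complexes.
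\end{proof}

If $W\subset\mathbb R^m$ is open, multiplication by the coordinate $z_1$ and restriction to $\{z_1=0\}$ form a linearly split extension $C^\infty_c(W)\to C^\infty_c(W)\to C^\infty_c(W\cap\{z_1=0\})$. By induction we obtain the following fact.
\begin{enumerate}
\item[$(**)$] The Koszul complex of $z_1,\dots,z_r$ on $C^\infty_c(W)$ is a linearly split resolution of $C^\infty_c(W\cap\{z_1=\cdots=z_r=0\})$.
\end{enumerate}
We combine this with the method of Connes \cite{Co}.

\begin{lemma}\label{koszul}
Let $U\subset\mathbb R^k$ be open and convex, let $V\subset U$ be open and let $\phi:V\to U$ be smooth. Make $N=C^\infty_c(V)$ a bimodule over $E=C^\infty_c(U)$ by $a\cdot f\cdot a'=(a\circ\phi)fa'$, and put $\xi(x)=x-\phi(x)$. There is a linear equivalence $C(E,N)\to(\A_c(V),\iota_\xi)$ which at the fixed points of $\phi$ is given by $f\otimes a_1\otimes\cdots\otimes a_n\mapsto\frac1{n!}f\,da_1\wedge\cdots\wedge da_n$.
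\end{lemma}
\begin{proof}
We have $E\otimes E=C^\infty_c(U\times U)$. By $(**)$ the spaces $E\otimes E\otimes\Lambda^n\mathbb C^k$, with contraction by $x-y$, form a linearly split projective bimodule resolution of $E$. Writing $x_s=x+s(y-x)$, we map $\mathcal B(E,E,E)$ to this resolution by sending $a_0\otimes\cdots\otimes a_{n+1}$ to
$$
a_0(x)a_{n+1}(y)\int_{0\le s_1\le\cdots\le s_n\le1}da_1(x_{s_1})\wedge\cdots\wedge da_n(x_{s_n})\,ds.
$$
This is a chain map, as one sees by integrating $\iota_{x-y}da_j(x_s)=-\frac{d}{ds}a_j(x_s)$ over $s_j$. It is therefore a homotopy equivalence of complexes of bimodules. Now tensor with the nondegenerate bimodule $N$.
\end{proof}

\begin{proof}[Proof of theorem \ref{HKR}]
Put $A=C^\infty_c(X)\otimes\KG$. For a quotient $A'$ of two invariant ideals of $A$ let $N(A')$ be the $A$-bimodule $\OG\otimes A'$, where over $t\in G$ the left action is twisted by $t^{-1}$. Then $C(A,N(A))$ is a degreewise split subcomplex of $(Q(X),b)$. The quotient is the tensor product of $\OG$ with the augmented bar complex of $A$, which is linearly contractible. So we may restrict $q$ to $C(A,N(A))$.

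For $\sigma\in S$ let $h(\sigma)$ be the largest dimension of a simplex containing $\sigma$. Since stars are compact, $h$ is finite and the sets $\{h\le n\}$ are open. List the sets $\{\sigma\in S_k\mid h(\sigma)=n\}$, for $0\le k\le n$, by increasing $n$ and for fixed $n$ by decreasing $k$. Call them $Z_1,Z_2,\dots$. Each union $Z_1\cup\cdots\cup Z_r$ is open, invariant and closed under passing to larger simplices. It defines a $G$-complex $X(r)$ and an ideal $A_r=C^\infty_c(X(r))\otimes\KG$ of $A$.

We filter $C(A,N(A))$ by the complexes $C(A,N(A_r))$, and $\A_c(\bar X)$ by the complexes $\A_c(\overline{X(r)})$. The map $q$ respects these filtrations. By \eqref{theta} both sides are degreewise the direct sums of their layers. If $Z_r\subset S_k$ then
$$
A_r/A_{r-1}=D\otimes E,\qquad D=\D(Z_r)\otimes\KG,\qquad E=\E^0_k,
$$
where $G$ acts trivially on $E$. The corresponding layer of $\A_c(\bar X)$ is $\D(\bar Z_r)\otimes\E_k$. By $(*)$, applied to the mapping cone, it suffices to treat the map
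$$
C(A,N(D\otimes E))\to\D(\bar Z_r)\otimes\E_k.
$$
It factors through $C(A/A_{r-1},N(D\otimes E))$. Lemma \ref{excision} allows us to replace $A$ first by $A/A_{r-1}$ and then by its ideal $D\otimes E$.

Let $L=\OG\otimes D$ with the twisted left action, so that $N(D\otimes E)=L\otimes E$. We claim that $f\otimes a\otimes k\mapsto f(t)a(\sigma)\tr_t(k)$ induces an isomorphism $L/[D,L]\cong\D(\bar Z_r)$. This can be checked on the stalk at $t$, and separately for the two factors of $D$. The functions $a-t^{-1}a$ generate the ideal of $\D(Z_r)$ of all functions vanishing on $Z_r^t$. For $\KG$, taking twisted commutators of the rank one kernels $f\otimes h$ and $h\otimes g$ with $\int h^2=1$ shows that the quotient has dimension at most one. It is identified with $\mathbb C$ by the nonzero functional $\tr_t$. This proves the claim.

The algebra $D$ is a directed union of finite dimensional semisimple algebras. By the claim, our map is the composition of the equivalence in lemma \ref{semisimple} with the equivalence in lemma \ref{koszul} for $\phi=\id$.
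\end{proof}

\section{The comparison theorem}\label{secmain}

In this section we prove our main result. We call a proper equivariant map of $G$-complexes smooth if it maps simplices smoothly into simplices and induces a bounded pullback map on regular forms. Inclusions of skeleta are examples.

\begin{theorem}\label{main}
Let $G$ be a totally disconnected group and let $X$ and $Y$ be $G$-complexes.
\begin{enumerate}
\item[a)] If $X$ and $Y$ are finite dimensional there is an isomorphism
$$
HP^G_*(C^\infty_c(X),C^\infty_c(Y))\cong\bigoplus_{j\in\mathbb Z}H^{*+2j}_G(X,Y)\oplus\varinjlim_jH^{*+2j}_G(X,Y)_{\hyp}.
$$
It respects elliptic and hyperbolic parts and composition products, and it is natural for smooth proper equivariant maps.
\item[b)] In arbitrary dimension, $HP^G_*(C^\infty_c(X),C^\infty_c(Y))$ is the group of morphisms from $C_c(\bar X)$ to $C_c(\bar Y)$ in the derived category of paracomplexes. It fits into the exact sequence \eqref{milnor}.
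\end{enumerate}
\end{theorem}
\begin{proof}
By theorem \ref{HKR}, lemma \ref{weak} a) and proposition \ref{derham} the maps
\begin{equation}\label{chain}
Q(X)\to\A_c(\bar X)\to C_c(\bar X)
\end{equation}
are weak equivalences for every $G$-complex $X$. Since $Q(X)$ is projective, this proves the first assertion of b).

a) The complex $\A_c(\bar X)$ is bounded and linearly equivalent to a fine complex. Hence the identity map $M_X\to\A_c(\bar X)$ is a linear equivalence, and it is a weak equivalence by lemma \ref{weak} b). So the projective paracomplexes $P(M_X)$ and $Q(X)$ both map to $\A_c(\bar X)$ by weak equivalences. It follows that there is a homotopy equivalence $u_X:P(M_X)\to Q(X)$, unique up to homotopy, such that $qu_X$ is homotopic to $p$. By proposition \ref{resolution} the formula $x\mapsto u_Y\lambda(x)u_X^{-1}$ defines an isomorphism
$$
\HH^*_G(X,Y)=\HH^*(M_X,M_Y)\to[Q(X),Q(Y)]_*
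$$
which respects composition. For a smooth proper equivariant map $g$, pullback commutes with $q$. By the last assertion of proposition \ref{resolution} the classes of $g$ on the two sides correspond to each other. This gives naturality.

b) Let $\Pi=\prod_nQ(X^n)$ be the formal product of all factors of the paracomplexes $Q(X^n)$. The restriction maps between the skeleta define a chain map $\rho:\Pi\to\Pi$. Let $R$ be the mapping fibre of $\id-\rho$. It is projective, and restriction gives a chain map $Q(X)\to R$.

For a projective paracomplex $Q$, the complex $\SHom(Q,R)$ is the homotopy limit of the complexes $\SHom(Q,Q(X^n))$. By \eqref{chain} we may replace these by the complexes $\SHom(Q,C_c(\bar X^n))$. The latter form a tower of surjections with limit $\SHom(Q,C_c(\bar X))$. Using \eqref{chain} once more, we see that $Q(X)\to R$ is a weak equivalence, and hence a homotopy equivalence.

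If $N$ is a paracomplex with finitely many factors then \eqref{hom} gives $\SHom(\Pi,N)=\bigoplus_n\SHom(Q(X^n),N)$. Therefore $[R,N]_*=\varinjlim_n[Q(X^n),N]_*$. Together with a) we get
$$
[Q(X),C_c(\bar Y^m)]_*\cong\varinjlim_n\HH^*_G(X^n,Y^m),
$$
compatibly with $m$. Finally, $HP^G_*(C^\infty_c(X),C^\infty_c(Y))$ is the homology of
$$
\SHom(Q(X),C_c(\bar Y))=\varprojlim_m\SHom(Q(X),C_c(\bar Y^m)).
$$
The Milnor sequence of this tower of surjections is \eqref{milnor}.
\end{proof}

For proper actions the result takes a simple form as soon as one of the two complexes is finite dimensional.

\begin{cor}
Let $X$ be a proper $G$-simplicial complex and let $Y$ be a $G$-complex. Then $HP^G_*(C^\infty_c(X),C^\infty_c(Y))$ is isomorphic to $\bigoplus_jH^{*+2j}_G(X,Y)$ if $Y$ is finite dimensional, and to $\prod_jH^{*+2j}_G(X,Y)$ if $X$ is finite dimensional.
\end{cor}
\begin{proof}
Each $C^k_c(\bar X)$ is a direct sum of modules $\D(\overline{G/H})$ with $H$ compact open. Such a module is elliptic. It represents the functor $M\mapsto(\chi_HM)^H$, where $\chi_H\in\OG$ is the characteristic function of $H$, so it is projective. By theorem \ref{main} b) the group in question is the homology of
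$$
\prod_m\bigoplus_k\SHom(C^k_c(\bar X),C^m_c(\bar Y)).
$$
In the two cases this is the direct sum, respectively the direct product, of the components of the usual $\Hom$-complex. The latter computes $H^*_G(X,Y)$. Indeed, the subcomplexes $C_c(\overline{X(r)})$, with $X(r)$ as in the proof of theorem \ref{HKR}, exhaust $C_c(\bar X)$ and have projective layers concentrated in a single degree. So $\Hom(C_c(\bar X),-)$ preserves acyclic complexes.
\end{proof}

In particular the formula in theorem \ref{main} a) does not extend unchanged to infinite dimensions. It fails already when $G$ is trivial, $X$ is a point and $Y=\coprod_nS^n$.

Let us now consider manifolds, which in \cite{V2} are allowed only in the second variable. Manifolds are paracompact and without boundary. A diffeomorphism $t$ of $M$ is called clean if $M^t$ is a submanifold, with components of possibly different dimensions, and $\id-dt$ is invertible on its normal bundle. Isometries and diffeomorphisms of finite order are clean.

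\begin{theorem}\label{manifolds}
Let $G$ be a discrete group, and let each of $X$ and $Y$ be a $G$-manifold or a finite dimensional $G$-complex. Then the elliptic part of $HP^G_*(C^\infty_c(X),C^\infty_c(Y))$ is isomorphic to $\bigoplus_jH^{*+2j}_G(X,Y)$. If all elements of $G$ act cleanly on the manifolds involved, the whole group is isomorphic to $\HH^*_G(X,Y)$. These isomorphisms respect composition products.
\end{theorem}
\begin{proof}
Covariant modules are now the direct sums of their stalks. The proof of theorem \ref{main} a) therefore applies once we know two facts about a clean diffeomorphism $t$ of a manifold $M$. The de Rham complex $\A_c(M^t)$ has to be linearly equivalent to a fine complex, and the stalk of $q$ at $t$ has to be a linear equivalence for $b$. We may assume $k=\dim M>0$.

For an open cover $(V_i)$ of a manifold, a partition of unity shows that the \v Cech complex $\bigoplus\A^n_c(V_{i_0}\cap\cdots\cap V_{i_p})$ is a linearly split resolution of the space of $n$-forms with compact support. Take a good cover of $M^t$. By the Poincar\'e lemma and $(*)$, the complex $\A_c(M^t)$ is linearly equivalent to the \v Cech complex of the top cohomology groups with compact support. This complex is fine.

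For the second fact we remove $\KG$ by lemma \ref{semisimple}. For $V\subset M$ open let $\Phi(V)$ be the cone of
$$
C(C^\infty_c(M),C^\infty_c(V))\to\A_c(V\cap M^t),
$$
where the left action is twisted by $t$. We have to contract $\Phi(M)$. By the \v Cech resolution and $(*)$, it suffices to contract $\Phi(V)$ for all open $V$ in a small neighborhood of a given point $x$. Choose an open set $W$ containing $x$ and $tx$ which is diffeomorphic to an open subset of $\mathbb R^k$, and let $V\subset W\cap t^{-1}W$. By lemma \ref{excision} a) we may replace $C^\infty_c(M)$ by $C^\infty_c(W)$ and then by $C^\infty_c(\mathbb R^k)$. Lemma \ref{koszul} reduces the problem to the restriction map $(\A_c(V),\iota_\xi)\to\A_c(V\cap M^t)$.

If $tx\ne x$ then $\xi$ has no zeros near $x$, and multiplication by a one-form $\theta$ with $\theta(\xi)=1$ is a contraction. If $tx=x$ choose the coordinates $(y,z)$ so that $M^t=\{z=0\}$. Then $\xi=(az,cz)$ with matrix valued functions $a$ and $c$, and $c$ is invertible near $x$. The bundle automorphism $\left(\begin{smallmatrix}1&a\\0&c\end{smallmatrix}\right)$ carries the vector field $(0,z)$ to $\xi$ and fixes the vectors tangent to $M^t$. Hence the claim follows from $(**)$.
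\end{proof}

\section{Vanishing of the hyperbolic part}\label{secvan}

In this section we determine when the hyperbolic summand in theorem \ref{main} disappears.

\begin{theorem}\label{vanishing}
Let $G$ be a totally disconnected group.
\begin{enumerate}
\item[a)] Let $X$ be a finite dimensional $G$-complex. If $e_X$ is nilpotent then the hyperbolic parts of $HP^G_*(C^\infty_c(X),A)$ and $HP^G_*(A,C^\infty_c(X))$ vanish for all $G$-algebras $A$. Otherwise they are nonzero for $A=C^\infty_c(X)$.
\item[b)] The hyperbolic part of $HP^G_*(A,A')$ vanishes for all $G$-algebras $A$ and $A'$ if and only if $e_G$ is nilpotent.
\end{enumerate}
\end{theorem}
\begin{proof}
a) The unit of the ring $\varinjlim_jH^{2j}_G(X,X)_{\hyp}$ is zero if and only if $e_X$ is nilpotent. By theorem \ref{main} this happens if and only if $Q(X)_{\hyp}$ is contractible.

b) The condition is necessary by a), applied to a point. Conversely, assume that $e_G$ is nilpotent, and put $Q=Q(A)_{\hyp}$. For a hyperbolic paracomplex $C$ let $C\boxtimes Q$ be the formal product of the modules
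$$
C_i\otimes_{\OG}Q^j=C_i\otimes\Omega^j(A\otimes\KG),
$$
with the operator $\partial\otimes\id+\id\otimes B+T\otimes b$ and the Koszul sign rule. The square of this operator is $w\otimes\id+T\otimes w=\id-T\otimes T$, so we obtain a paracomplex. The functor $C\mapsto C\boxtimes Q$ preserves homotopies and linearly split extensions, and $\mathcal O_{\hyp}\boxtimes Q=Q$.

By proposition \ref{resolution} the paracomplex $P(\mathcal O_{\hyp})$ is contractible. Hence the cone $N$ of $P(\mathcal O_{\hyp})\to\mathcal O_{\hyp}$ is homotopy equivalent to $\mathcal O_{\hyp}$, and $N\boxtimes Q$ is homotopy equivalent to $Q$. On the other hand, the proof of lemma \ref{weak} exhibits $N$ as the limit of a tower of linearly split surjections with contractible kernels, starting at zero. The same is then true for $N\boxtimes Q$. Therefore $[Q,Q]_*=[Q,N\boxtimes Q]_*=0$, and $Q$ is contractible.
\end{proof}

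The next criterion is a bivariant counterpart of the vanishing theorems for Hecke algebras due to Blanc and Brylinski \cite{BB}, Higson and Nistor \cite{HN} and Schneider \cite{Sc}. It rests on the familiar fact that translation along an axis is additive on a centralizer. For results on discrete groups see \cite{EM}.

\begin{prop}\label{cat}
Suppose that $G$ acts isometrically on a complete $\mathrm{CAT}(0)$ space, that some point $o$ has open stabilizer, and that every $t\in G_{\hyp}$ acts on some geodesic line as a nontrivial translation. Then $e_G=0$.
\end{prop}
\begin{proof}
Let $t\in G_{\hyp}$. For every point $z$ the sequence $t^kz$ converges to the same point at infinity. Hence $\beta_t(x,y)=\lim_k(d(x,t^kz)-d(y,t^kz))$ exists and does not depend on $z$, see \cite[II.8]{BH}. It follows that $\beta_{gtg^{-1}}(gx,gy)=\beta_t(x,y)$. Thus $c(g,t)=\beta_t(g^{-1}o,o)$ satisfies
$$
c(gh,t)=c(g,hth^{-1})+c(h,t),
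$$
and $c(t,t)>0$ is the translation length of $t$.

The function $c$ is locally constant. Indeed, by \cite[Lemma 1]{W1} there is a compact open subgroup $U$ fixing $o$ and $g^{-1}o$ which is a product $U_-U_+$ of subgroups with $tU_-t^{-1}\subset U_-$ and $t^{-1}U_+t\subset U_+$. Induction gives $(tU)^k\subset Ut^kU$. For $s\in tU$ we therefore have $d(x,s^ko)=d(x,t^ko)$ whenever $x$ is fixed by $U$. So $c$ is constant on $gU\times tU$.

Let $M$ be the covariant module $\mathcal O_{\hyp}\oplus\mathcal O_{\hyp}$ on which $g$ maps the stalk at $t$ to the stalk at $gtg^{-1}$ by $\left(\begin{smallmatrix}1&c(g,t)\\0&1\end{smallmatrix}\right)$. It is an extension of $\mathcal O_{\hyp}$ by $\mathcal O_{\hyp}$, and $w$ induces an isomorphism from the quotient to the submodule. By projectivity we can lift $F(\mathcal O_{\hyp})\to\mathcal O_{\hyp}$ to $M$. The lift induces a map $J(\mathcal O_{\hyp})_T\to\mathcal O_{\hyp}$, whose composition with the first map in \eqref{euler} is the isomorphism just mentioned. Hence that first map splits, and $e_G=0$.
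\end{proof}

Cellular isometries of a polyhedral complex with finitely many shapes are semisimple \cite{Br}. So proposition \ref{cat} applies whenever $G$ acts on a $\mathrm{CAT}(0)$ complex of this kind with compact open cell stabilizers. Extended Bruhat--Tits buildings are examples. Combining our results we obtain the following statement.

\begin{cor}
Assume that $e_G$ is nilpotent; for instance, let $G$ be a closed subgroup of a reductive group over a nonarchimedean local field. Then
$$
HP^G_*(C^\infty_c(X),C^\infty_c(Y))\cong\bigoplus_{j\in\mathbb Z}H^{*+2j}_G(X,Y)
$$
for all finite dimensional $G$-complexes $X$ and $Y$. If $G$ is discrete, $X$ and $Y$ may also be arbitrary $G$-manifolds.
\end{cor}

Euler classes of discrete groups need not be nilpotent, compare \cite{Bu}, \cite{EM}. For example, let $G$ be the union of the integral Heisenberg groups of all dimensions $2n+1$, and let $t$ generate their common center. The Euler class of $N_t$ restricts to the symplectic class on $\mathbb Z^{2n}$, so none of its powers vanishes. For this group the hyperbolic summand in theorem \ref{main} a) is nonzero whenever $X$ and $Y$ are compact and have fixed points, because $\mathbb C$ is then a retract of both algebras. We do not know whether the cleanness assumption in theorem \ref{manifolds} can be dropped for groups whose Euler class is not nilpotent.

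\end{document}
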